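\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\mB}{\mathfrak{m}_B^{AH}}
\newcommand{\Amin}{A_{\min}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\def\S{\Sigma}

\begin{document}

\title[Bounds for the hyperbolic Bartnik mass]{Sharp and area-independent bounds for\\ the hyperbolic Bartnik mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymptotically hyperbolic Bartnik mass of Cabrera Pacheco, Cederbaum and McCormick. Minimal Bartnik data has an admissible extension if and only if $\lambda_1(-\Delta+K)\geq-3$, and its Bartnik mass then equals the Penrose bound.

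For data with constant mean curvature $H_o>0$ and Gaussian curvature $K\geq-3$, we bound the Bartnik mass by a constant depending only on $H_o$, however large the area and the Hawking mass are. Among spheres with $K\geq0$, the best such constant is asymptotic to $\log^3(1/H_o)/(48\sqrt3)$ as $H_o\to0$. The upper bounds come from explicit extensions. The lower bounds combine estimates for the least enclosing area with a recent proof of the hyperbolic Penrose inequality.
\end{abstract}

\maketitle

\section{Introduction}

Cabrera Pacheco, Cederbaum and McCormick \cite{CCM} defined a hyperbolic version $\mB$ of Bartnik's quasi-local mass \cite{Bartnik} and estimated it by the collar method of Mantoulidis and Schoen \cite{MS}. This mass is assigned to \emph{Bartnik data} $(\S,g_o,H_o)$, where $g_o$ is a metric and $H_o\geq0$ a function on $\S\cong\bS^2$. It is the infimum of the total mass over the asymptotically hyperbolic $3$-manifolds with $R\geq-6$ which induce the data on their boundary, and in which no other minimal surface encloses the boundary. Throughout, we write
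\[
P(A):=\sqrt{\frac{A}{16\pi}}\Big(1+\frac{A}{4\pi}\Big),\qquad \lambda(g):=\lambda_1(-\Delta_g+K(g)).
\]

There are two main results in \cite{CCM}. The first states that $\mB(\S,g_o,0)\leq P(|\S|_{g_o})$ if $K(g_o)>-3$ or $\lambda(g_o)>0$. The natural hypothesis $\lambda(g_o)>-3$ is left open there, for lack of a suitable path of metrics. The second concerns constant $H_o>0$ (\emph{CMC data}) with $K(g_o)>-3$, and bounds $\mB$ by the hyperbolic Hawking mass plus an error term. Miao, Wang and Xie \cite{MWX} gave further estimates of this second form. The first result was extended to higher dimensions and electric charge in \cite{CCGP}, again assuming a positive eigenvalue or a pointwise curvature bound. In the asymptotically flat setting, the full range $\lambda(g_o)\geq0$ was reached by Chau and Martens \cite{CM} for $H_o=0$, and by Chau and Han \cite{ChauHan} for $H_o>0$.

Our first theorem settles the minimal case.

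\begin{thm}\label{main1}
Let $(\S\cong\bS^2,g_o,H_o)$ be Bartnik data.
\begin{enumerate}[(i)]
\item If $\lambda(g_o)\geq-3$, and $H_o$ is either identically zero or a positive function, then $\mB(\S,g_o,H_o)\leq P(|\S|_{g_o})$.
\item If $H_o\equiv0$, then an admissible extension exists if and only if $\lambda(g_o)\geq-3$. In that case $\mB(\S,g_o,0)=P(|\S|_{g_o})$.
\end{enumerate}
\end{thm}

A round sphere of radius $r$ and constant mean curvature $H_o<2$ has hyperbolic Hawking mass $\frac r2\big(1+(1-\frac14H_o^2)r^2\big)$. So all the upper bounds mentioned so far grow like $r^3$. Our second theorem shows that for $H_o>0$ the Bartnik mass stays bounded.

\begin{thm}\label{main2}
For every $h>0$ there is a constant $C(h)$ such that
\[
\mB(\S,g_o,H_o)\leq C(h)
\]
for all CMC data with $K(g_o)\geq-3$ and $H_o\geq h$.

More generally, let $\varrho\geq1$ and $h>2(\varrho-1)\sqrt{2\varrho+1}$. Then $\mB(\S,g_o,H_o)\leq C(\varrho,h)$ for all CMC data with $K(g_o)\geq-3\varrho^2$ and $H_o\geq h$.
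\end{thm}

The third theorem describes the transition between these two behaviours. For small $H_o$, the Bartnik mass of a round sphere sees only a geodesic ball $B_L(p)\subset(\S,g_o)$ of radius
\[
L=L(H_o):=\frac1{\sqrt3}\log\frac1{H_o}.
\]

\begin{thm}\label{main3}
For every $\veps>0$ there is $H_\veps>0$ such that the following hold for CMC data with $0<H_o<H_\veps$ and for every $p\in\S$.
\begin{enumerate}[(i)]
\item If $K(g_o)\geq0$, then $\mB(\S,g_o,H_o)\leq(1+\veps)P(|B_L(p)|)$.
\item If $g_o$ is round, of any radius, then $\mB(\S,g_o,H_o)\geq(1-\veps)P(|B_L(p)|)$.
\end{enumerate}
In particular, as $H_o\to0$,
\[
\sup_{K(g_o)\geq0}\mB(\S,g_o,H_o)=\frac{1+o(1)}{48\sqrt3}\,\log^3\frac1{H_o}.
\]
\end{thm}

\begin{remark}
By Theorem \ref{main2}, all sufficiently large coordinate spheres in the AdS-Schwarzschild manifold of mass $m$ have $\mB\leq C(1)$. So for $m>C(1)$ their Bartnik mass does not converge to $m$.

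Also, by Lemma \ref{lem-mass}, an extension of round data with $0<H_o\leq\frac12$ and outer-minimising boundary has mass at least $P(e^{-2H_o^2}|\S|_{g_o})$. Requiring an outer-minimising boundary can therefore raise the infimum by an arbitrarily large amount. This disproves the hyperbolic analogue of the conjecture recalled in \cite[Remark 2.1]{CCM}.
\end{remark}

\begin{remark}
Our lower bounds for the mass use the Penrose inequality from the preprint \cite{OpenAI}, stated below as Theorem \ref{thm-penrose}. The upper bounds, the existence criterion and the area estimate of Theorem \ref{thm-area} do not depend on it.

The extensions constructed for Theorems \ref{main2} and \ref{main3} may contain closed minimal surfaces which do not enclose the boundary, as the definition in \cite{CCM} permits. We do not know whether these can be avoided, nor whether $K(g_o)\geq-3$ can be weakened to $\lambda(g_o)\geq-3$ in Theorem \ref{main2}.
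\end{remark}

The paper is organised as follows. Section \ref{Sdefn} collects definitions and formulas, and Section \ref{Sgluing} shows how to continue a collar to an AdS-Schwarzschild end. Theorem \ref{main1} is proved in Section \ref{Smin}. In Section \ref{Scmc} we construct collars whose outer boundary retains only one geodesic ball of the data, and prove Theorems \ref{main2} and \ref{main3}(i). Section \ref{Slower} gives the matching lower bound.

\section{Definitions and Facts}\label{Sdefn}

\subsection{Hyperbolic Bartnik mass}
Let $g_*$ be the unit round metric on $\bS^2$. Let $(M,\gamma)$ be a smooth, connected, orientable, complete $3$-manifold with compact boundary and one end. We call it \emph{asymptotically hyperbolic} if the end has a chart in which $\gamma$ differs from $(1+r^2)^{-1}dr^2+r^2g_*$ by $O(r^{-\tau})$ in $C^{2,\alpha}$, with $\frac32<\tau<3$, and in which $r(R(\gamma)+6)$ is integrable. The mass covector $(p_0,\dots,p_3)$ is then defined and is Lorentz covariant \cite{ChH}. It is future timelike in all cases in which we estimate it, and the mass $m(M,\gamma)$ is its Lorentz norm.

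A closed surface in $M$ \emph{encloses} $\partial M$ if it meets every path from $\partial M$ to infinity. It may be disconnected and may touch $\partial M$. We write $\Amin(M)$ for the infimum of the areas of enclosing surfaces.

As in \cite{CCM}, an \emph{admissible extension} of $(\S,g_o,H_o)$ is an asymptotically hyperbolic $(M,\gamma)$ such that
\begin{itemize}
\item $R(\gamma)\geq-6$,
\item $\partial M$ is isometric to $(\S,g_o)$ and has mean curvature $H_o$ for the normal pointing into $M$, and
\item no minimal surface encloses $\partial M$, except possibly $\partial M$ itself.
\end{itemize}
The infimum of their masses is $\mB(\S,g_o,H_o)$.

\begin{thm}[{\cite[Section 1]{OpenAI}}]\label{thm-penrose}
Let $(M,\gamma)$ be asymptotically hyperbolic with $R(\gamma)\geq-6$. Suppose that $\partial M\neq\emptyset$ has mean curvature $H\leq0$ for the normal pointing into $M$. Then $p_0\geq P(\Amin(M))$ in every chart as above.
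\end{thm}

By Lorentz covariance, the mass covector is then future timelike and $m(M,\gamma)\geq P(\Amin(M))$. We will also use that $P(cA)\leq c^{3/2}P(A)$ for $c\geq1$.

\subsection{Spatial AdS-Schwarzschild manifolds}\label{SSads}
A rotationally symmetric metric with mean convex spheres can be written as
\[
\gamma=\Big(1+r^2-\frac{2\mu(r)}r\Big)^{-1}dr^2+r^2g_*,\qquad \mu(r)<P(4\pi r^2),
\]
and it has $R(\gamma)+6=4\mu'/r^2$. The choice $\mu\equiv m$ gives the AdS-Schwarzschild metric of mass $m$.

Suppose that $\gamma$ is given for $r_0\leq r\leq r_1$ with $R(\gamma)>-6$, and let $m>P(4\pi r_1^2)$. Then $\mu$ extends to a smooth non-decreasing function which stays below $P(4\pi r^2)$ and eventually equals $m$. This attaches an AdS-Schwarzschild end of mass $m$, keeping $R\geq-6$ and the spheres mean convex (cf.\ \cite[Proposition 3.3]{CCM}).

\subsection{Collar extensions}
Let $\gamma=u^2dt^2+g_t$ on $I\times\S$, where $u>0$ may depend on both variables. Put $w=u^{-2}$ and $\vartheta=\frac12\tr_{g_t}\dot g_t$. The slice $\S_t=\{t\}\times\S$ has mean curvature $\vartheta/u$, and
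\begin{equation}\label{eq-R}
R(\gamma)=2\Big(K(g_t)-\frac{\Delta_{g_t}u}{u}\Big)-\vartheta\dot w-w\Big(2\dot\vartheta+\vartheta^2+\frac14|\dot g_t|^2\Big).
\end{equation}
For a warped product, with $H=2\phi'/\phi$, this reads
\begin{equation}\label{eq-warp}
R(dt^2+\phi(t)^2g)=2\phi^{-2}K(g)-2H'-\tfrac32H^2.
\end{equation}
For a conformal change in dimension three,
\begin{equation}\label{eq-conf}
R(\omega^{-2}\gamma)=\omega^2R(\gamma)+4\omega\Delta_\gamma\omega-6|\nabla\omega|^2_\gamma.
\end{equation}

\emph{Mean convex} always means $H>0$. By the maximum principle, the restriction of $t$ to a closed minimal surface cannot attain its maximum on a mean convex slice.

\section{Gluing a collar to an AdS-Schwarzschild end}\label{Sgluing}

The path of metrics missing in \cite{CCM} comes from a theorem of Cao \cite{Cao} and J.-F.~Li \cite{JLi}: for $c\geq\frac14$, the first eigenvalue of $-\Delta+cR$ is non-decreasing along the Ricci flow on a closed manifold. On a surface, $c=\frac12$ gives $\lambda$.

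\begin{lemma}\label{lem-path}
If $\lambda(g_o)\geq-3$, there is a smooth path of metrics $\{g(s)\}_{s\in[0,1]}$ on $\S$ such that
\begin{enumerate}
\item $g(0)=g_o$, and $g(s)$ is a fixed round metric for $s$ near $1$,
\item $\tr_{g(s)}g'(s)=0$, and
\item $\lambda(g(s))\geq-3+cs$ for some $c\in(0,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Ricci flow $\hat g(s)$ starting at $g_o$ has area $(1-s/s_*)|\S|_{g_o}$, where $s_*=|\S|_{g_o}/8\pi$. Hence $\bar g(s)=(1-s/s_*)^{-1}\hat g(s)$ has constant area, and
\[
\lambda(\bar g(s))=(1-s/s_*)\lambda(\hat g(s))\geq-3+3s/s_*.
\]
By \cite{Hamilton,Chow}, the flow exists on $[0,s_*)$ and has positive curvature for $s$ near $s_*$. Stop at such a time and write the metric as $e^{2\varphi}g_*$ by uniformisation. Continue along $e^{2(1-\tau)\varphi}g_*$, $\tau\in[0,1]$, rescaled to constant area. These metrics have $K>0$, hence $\lambda>0$.

Reparametrise the whole path, linearly near $0$, so that it is smooth and satisfies (1) and (3). Since the area is constant, pulling back by a family of diffeomorphisms achieves (2), as in \cite[Lemma 1.2]{MS}.
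\end{proof}

Along any smooth path of metrics, positive first eigenfunctions of $-\Delta+K$ can be chosen smoothly \cite[Lemma A.1]{MS}. They are constant on $\S$ where the metric is round. Following \cite{MS}, we use them as lapse functions.

\begin{prop}\label{prop-glue}
Let $\lambda(g)\geq-3$, and let $\gamma=u^2dt^2+e^tg$ have $R(\gamma)>-6$ for small $t\geq0$. For every $m>P(|\S|_g)$ there is a metric on $[0,\infty)\times\S$ with $R\geq-6$ and mean convex slices, which equals $\gamma$ near $t=0$ and is AdS-Schwarzschild of mass $m$ outside a compact set.
\end{prop}

\begin{proof}
Choose $t_0>0$ so small that $R(\gamma)>-6$ on $[0,2t_0]\times\S$ and $m>P(e^{4t_0}|\S|_g)$. Let $g(s)$ be the path of Lemma \ref{lem-path} starting at $g$. Put $g_t=e^tg(s(t))$, where $s(t)\in[0,1]$ is smooth, $s=0$ on $[0,2t_0]$ and $s=1$ on $[3t_0,4t_0]$. Then $\vartheta=1$, and $\lambda(g_t)+3\geq3(1-e^{-t_0})$ for $t\geq t_0$.

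Let $v$ be $A$ times a smooth family of positive first eigenfunctions of $g_t$. For $A$ large, \eqref{eq-R} gives $R(v^2dt^2+g_t)>-6$ on $[t_0,4t_0]\times\S$. We may also assume that $v>u$ on $[t_0,2t_0]\times\S$.

We pass from $u$ to $v$ by taking $w=(1-\chi)u^{-2}+\chi v^{-2}$, where $\chi(t)$ increases from $0$ to $1$ inside $(t_0,2t_0)$. By \eqref{eq-R}, the scalar curvature there is
\[
\dot\chi\,(u^{-2}-v^{-2})+\mathcal R(\chi(t),t,x).
\]
Here $\mathcal R$ is a fixed continuous function on $[0,1]\times[t_0,2t_0]\times\S$, which exceeds $-6$ when its first argument is $0$ or $1$. So for some $\tau>0$ we have $\mathcal R>-6$ whenever $\chi\notin[\tau,1-\tau]$. Choosing $\dot\chi$ large enough wherever $\chi\in[\tau,1-\tau]$ gives $R>-6$ everywhere.

The resulting metric has mean convex slices and is rotationally symmetric near $t=4t_0$. We attach the end as in Section \ref{SSads}.
\end{proof}

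\section{Extensions under the stability condition}\label{Smin}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) Let $m>P(|\S|_{g_o})$. If $H_o>0$, take $g_t=e^tg_o$ and $w=H_o^2(1-\Lambda t)$. Then $\S_0$ has mean curvature $H_o$. For $\Lambda$ large, \eqref{eq-R} gives $R>-6$ near $t=0$. Proposition \ref{prop-glue} yields an extension of mass $m$, which is admissible because its slices are mean convex.

Now let $H_o\equiv0$. As in \cite{CM}, the linear growth of the eigenvalue handles the borderline case. Choose $\veps>0$ with $m>P(e^\veps|\S|_{g_o})$. Let $g(s)$ be the path of Lemma \ref{lem-path}, with eigenfunctions $u_s$, and set
\[
\gamma=A^2u_{t^2}^2\,dt^2+e^{\veps t^4}g(t^2),\qquad t\in[0,1].
\]
Here $\vartheta=4\veps t^3$ and $|\dot g_t|=O(t)$. So the last two terms of \eqref{eq-R} are bounded by $Ct^2/A^2$, with $C$ independent of $A$. Moreover,
\[
e^{-\veps t^4}\lambda(g(t^2))+3\geq\min\{3,\lambda(g(t^2))+3\}\geq ct^2.
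\]
Hence $R(\gamma)+6\geq(2c-C/A^2)t^2\geq ct^2$ for $A$ large. The slice $\S_0$ is minimal and all the others are mean convex. Section \ref{SSads} completes $\gamma$ to an admissible extension of mass $m$.

(ii) Let $M$ be an admissible extension of $(\S,g_o,0)$. Its boundary is minimal and its large coordinate spheres are mean convex, so $\Amin(M)$ is attained by a smooth minimal surface. By admissibility, this surface is $\partial M$. Thus $\partial M$ is stable. Its stability operator is $-\Delta+K-\frac12(R+|A|^2)$, where $A$ is the second fundamental form, and so $\lambda(g_o)\geq-3$. Theorem \ref{thm-penrose} gives $m(M,\gamma)\geq P(|\S|_{g_o})$. Together with (i), this proves (ii).
\end{proof}

\section{Collars with $K(g_o)\geq-\kappa$}\label{Scmc}

The construction rests on two observations. First, a slowly varying conformal factor can magnify a region by an arbitrary amount at almost no cost in \eqref{eq-conf}. Inside that region we can exchange $g_o$ for a metric of bounded area. Second, to exclude enclosing minimal surfaces it suffices to keep them away from a single ray, and this only requires control over one ball.

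In this section $K(g_o)\geq-\kappa$ with $\kappa\geq0$, and $\bar\kappa=\max\{\kappa,1\}$. We fix $p\in\S$ and write $d$ for the $g_o$-distance from $p$ and $B_s=\{d<s\}$. Laplacian comparison gives $\Delta d\leq\sqrt\kappa+1/d$.

\subsection{Closing up a geodesic ball}

\begin{lemma}\label{lem-cap}
For all $D,\veps>0$ there is a metric $g_1$ on $\S$ which equals $g_o$ on $B_D$ and satisfies
\[
K(g_1)\geq-\bar\kappa-\veps,\qquad |\S|_{g_1}\leq3|B_{D+1}|-2|B_D|+\veps.
\]
\end{lemma}

\begin{proof}
If $\overline{B_{D+1}}=\S$, take $g_1=g_o$. Otherwise, apply the coarea formula to a smooth approximation of $d$. This gives a smooth connected domain $U$ with $\overline{B_D}\subset U\subset B_{D+1}$ and $|\partial U|\leq2(|B_{D+1}|-|B_D|)$.

Let $\Omega$ minimise $|\Omega|+|\partial\Omega|$ among sets containing $U$, so that
\[
|\Omega|+|\partial\Omega|\leq3|B_{D+1}|-2|B_D|.
\]
If $\Omega=\S$, again take $g_1=g_o$. Otherwise $\Omega$ is a connected domain, with $C^{1,1}$ boundary by the regularity of the obstacle problem. Outward variations show that the geodesic curvature of $\partial\Omega$ is at least $-1$. Fix $k>1$ close to $1$. By mollifying the boundary, we may assume that it is smooth with geodesic curvature greater than $-k$. This changes area and length arbitrarily little.

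Each component of $\S\setminus\Omega$ is a disc. Replace it by a cusp $ds^2+e^{-2ks}dy^2$, $s\geq0$, with the same boundary length. The cusps have curvature $-k^2$ and total area $|\partial\Omega|/k$. Truncate each cusp along a very short circle and close it with a flat disc.

In Fermi coordinates about any seam, the metric is $ds^2+j(s,y)^2dy^2$, with $K=-j_{ss}/j$ on either side. By construction, $j_s$ jumps downwards across the seam. Mollifying $j$ in $s$ near the seam therefore costs arbitrarily little in the lower curvature bound and in area. The resulting surface is diffeomorphic to $\S$ by a map which is the identity on $B_D$.
\end{proof}

\subsection{Collar extensions}

\begin{prop}\label{prop-collar}
Given $\kappa\geq0$, $\delta\in(0,1]$ and $\Lambda>0$, there is $T\geq1$ with the following property. Let $(\S,g_o,H_o)$ be CMC data with $K(g_o)\geq-\kappa$. Let $\phi$ be a smooth function on $[0,\infty)$ with $\phi(0)=1$, such that $H:=2\phi'/\phi$ is positive and $H(0)=H_o$. Let $t_0>0$ and $t_1=t_0+T$, and suppose that
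\begin{enumerate}[(a)]
\item $H'+\frac34H^2+\kappa\phi^{-2}<3$ on $[0,t_0]$,
\item $H'+\frac34H^2+\bar\kappa\phi^{-2}\leq3-\delta$, $\ H\leq\Lambda$ and $\bar\kappa<3\phi^2$ on $[t_0,t_1]$, and
\item there is a convex $f\in C^2[0,\ell]$ with $f(0)=f'(0)=0$, $f(\ell)=t_1$, and
\[
f''(s)+\Big(\sqrt\kappa+\frac1s\Big)f'(s)<H(t)\quad\text{whenever }f(s)\leq t\leq t_1,
\]
where $f'(s)/s$ means $f''(0)$ at $s=0$.
\end{enumerate}
Then, with $D=\ell+T+6$,
\[
\mB(\S,g_o,H_o)\leq P\Big(\phi(t_1)^2\big(3|B_{D+1}|-2|B_D|\big)\Big).
\]
\end{prop}

\begin{proof}
Let $m$ exceed the right-hand side. Take $g_1$ from Lemma \ref{lem-cap}, with $\veps\leq\delta/2$ so small that $K(\phi(t_1)^2g_1)\geq-3$ and $m>P(\phi(t_1)^2|\S|_{g_1})$.

\emph{The metric.} We have $\Delta\sqrt{1+d^2}\leq2+\sqrt\kappa$ in the sense of distributions. Running the heat equation for a short time gives a smooth function $\rho$ on $(\S,g_o)$ with
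\[
|\rho-d|\leq2,\qquad|\nabla\rho|\leq2,\qquad\Delta\rho\leq2+\sqrt\kappa.
\]
Fix once and for all smooth functions $\alpha,\beta:\R\to[0,1]$ as follows. The function $\alpha$ has compact support in $(0,1)$ and equals $1$ on $[\frac13,\frac23]$. The function $\beta$ is non-decreasing, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

Let $I$ be the middle third of $[t_0,t_1]$, and let $\chi(t)$ increase from $0$ to $1$ in the interior of $I$. For $\sigma\in(0,1)$ define
\begin{align*}
\gamma_0&=dt^2+\phi(t)^2\big((1-\chi(t))g_o+\chi(t)g_1\big),\\
\omega&=1-(1-\sigma)\,\alpha\Big(\frac{t-t_0}T\Big)\,\beta\Big(\frac{\rho-\ell-3}T\Big),\qquad\gamma=\omega^{-2}\gamma_0.
\end{align*}
Then $\gamma=dt^2+\phi^2g_o$ for $t\leq t_0$, and also on $[0,t_1]\times B_{\ell+1}$. In particular, $\gamma$ induces the given data on $\S_0$. Near $t=t_1$ we have $\gamma=dt^2+\phi^2g_1$.

\emph{Scalar curvature.} For $t\leq t_0$, (a) and \eqref{eq-warp} give $R(\gamma)>-6$. Let $Z=I\times(\S\setminus B_D)$. On $([t_0,t_1]\times\S)\setminus Z$, the metric $\gamma_0$ is locally a warped product over $g_o$ or $g_1$. There, (b) gives $R(\gamma_0)\geq-6+\delta$, and
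\[
\Delta_{\gamma_0}\omega=-(1-\sigma)\Big[\Big(\frac{\alpha''}{T^2}+\frac{H\alpha'}T\Big)\beta+\frac{\alpha}{\phi^2}\Big(\frac{\beta''|\nabla\rho|^2}{T^2}+\frac{\beta'\Delta\rho}T\Big)\Big].
\]
The derivatives of $\rho$ occur only over $B_D$, where $g_1=g_o$. Since $\beta'\geq0$, $\phi\geq1$ and $0<\omega\leq1$, formula \eqref{eq-conf} gives
\[
R(\gamma)\geq-6+\delta-C(\kappa,\Lambda)/T
\]
on this set, for every $\sigma$. We fix $T=T(\kappa,\delta,\Lambda)$ so that the right-hand side exceeds $-6$. On the compact set $Z$ we have $\omega\equiv\sigma$ and $R(\gamma)=\sigma^2R(\gamma_0)$. This exceeds $-6$ once $\sigma$ is small.

Now use $\log(\phi^2/\phi(t_1)^2)$ as the coordinate near $t_1$ and apply Proposition \ref{prop-glue}. It continues $\gamma$ beyond $t_1$, with $R\geq-6$ and mean convex slices, to an AdS-Schwarzschild end of mass $m$.

\emph{Admissibility.} It suffices to show that no closed minimal surface $\Gamma$ meets the ray $[0,\infty)\times\{p\}$. Suppose that one does. The slices with $t\geq t_1$ are mean convex, so $t<t_1$ on $\Gamma$. Hence $\Phi=t-f(d)$ attains a non-negative maximum on $\Gamma\cap\{d\leq\ell\}$, at a point where $d<\ell$ and $f(d)\leq t<t_1$.

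Put $q=f'(d)/\phi$. Where $d$ is smooth, a direct computation gives
\begin{align*}
|\nabla\Phi|\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}
&=H(t)\Big(1+\frac{q^2}{2(1+q^2)}\Big)-\frac1{\phi^2}\Big(\frac{f''}{1+q^2}+f'\Delta d\Big)\\
&\geq H(t)-f''-\Big(\sqrt\kappa+\frac1d\Big)f'.
\end{align*}
At the maximum point this is positive by (c). But $\Gamma$ is minimal and tangent to the level set of $\Phi$ there, so the left-hand side equals $\Delta_\Gamma\Phi\leq0$. This is a contradiction.

The argument also applies if $d=0$, because $f(d)$ is $C^2$ near $p$. If the maximum lies over a cut point $x$, we use Calabi's trick: replace $d$ by $\tau+\operatorname{dist}(p_\tau,\cdot)$, where $p_\tau$ lies at a small distance $\tau$ from $p$ on a minimising geodesic to $x$. The point remains a local maximum, and the strict inequality persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
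The first statement is the case $\varrho=1$ of the second. Let $\kappa=\bar\kappa=3\varrho^2$, and for $x\geq1$ put
\[
y_h(x)=\tfrac14h^2+(1-\delta)(x^3-1)-\kappa(x-1).
\]
For $\delta=0$ its minimum is $y_h(\varrho)=\frac14h^2-(\varrho-1)^2(2\varrho+1)>0$. We can therefore fix $\delta\in(0,1)$ and $h_0,\Lambda>0$, depending only on $\varrho$ and $h$, such that $h_0^2\leq4y_h/x^3\leq\Lambda^2$ on $[1,\infty)$.

Let $\zeta$ be smooth and non-increasing, with $\zeta(1)=1$ and $\zeta=0$ on $[2,\infty)$. Put $y=y_h+\frac14(H_o^2-h^2)\zeta$, and solve $\phi'=\sqrt{y(\phi)/\phi}$ with $\phi(0)=1$. Then $H(0)=H_o$ and $H\geq h_0$. Also $H\leq\Lambda$ where $\phi\geq2$, and
\[
H'+\tfrac34H^2+\kappa\phi^{-2}=\frac{y'(\phi)+\kappa}{\phi^2}\leq3-3\delta.
\]
Define $t_0$ by $\phi(t_0)=2\varrho$. Then (a) and (b) hold, and (c) holds with
\[
f(s)=\frac{h_0}{3+\sqrt\kappa}\big(\sqrt{1+s^2}-1\big).
\]
We have $t_0\leq2h_0^{-1}\log(2\varrho)$ and $\phi(t_1)\leq2\varrho e^{\Lambda T/2}$. So $\ell$, $D$ and $\phi(t_1)$ are bounded in terms of $\varrho$ and $h$. By Bishop's inequality, so is $|B_{D+1}|$. Proposition \ref{prop-collar} gives the result.
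\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(i)]
Take $\kappa=0$, $\delta=\Lambda=1$ and $t_0=2$, so that $T$ and $t_1$ are absolute constants. Fix $a\in(1,\sqrt3)$ and $h\in(0,\frac12)$ with $a^2+3h^2<3$. For $H_o<h$, choose a smooth function $H$ with $0\leq H'\leq a^2$ which equals $H_o+a^2t$ until it reaches $h$, and equals $2h$ for $t\geq2$. This determines $\phi$. Conditions (a) and (b) hold, and $\phi(t_1)^2\leq e^{2ht_1}$.

Since $H$ is non-decreasing, the inequality in (c) follows from
\begin{equation}\label{eq-bessel}
f''+f'/s<\min\{H_o+a^2f,\,h\}.
\end{equation}
Let $I_0$ be the modified Bessel function, and define $s_1$ by $H_oI_0(as_1)=h$. On $[0,s_1]$ put
\[
f(s)=\frac{H_o}{2a^2}\big(I_0(as)-1\big),\quad\text{so that}\quad f''+\frac{f'}s=\frac{H_o}2+a^2f\leq\frac h2.
\]
Continue $f$ by its tangent line until it reaches $t_1$. Then \eqref{eq-bessel} holds on both pieces. It still holds if we make $f$ of class $C^2$ by letting $f''$ fall continuously to zero on a very short interval.

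As $H_o\to0$, we have $s_1=(1+o(1))a^{-1}\log(1/H_o)$ and $f'(s_1)\to h/2a$. Hence $D=(\sqrt3/a+o(1))L$. The Bishop--Gromov inequality gives
\[
3|B_{D+1}|-2|B_D|\leq\big(3(1+1/D)^2-2\big)|B_D|\leq\big(3/a^2+o(1)\big)|B_L|,
\]
uniformly in $g_o$ and $p$. The claim follows from Proposition \ref{prop-collar}, on taking $a$ close to $\sqrt3$ and then $h$ small.
\end{proof}

\section{Lower bounds for round data}\label{Slower}

\subsection{The least enclosing area}
The next theorem shows that the radius $L$ cannot be improved. It makes no assumption on the topology of the extension.

\begin{thm}\label{thm-area}
For every $\eta\in(0,\frac1{10}]$ there is $H_\eta>0$ such that every admissible extension $M$ of round CMC data with $0<H_o<H_\eta$ satisfies
\[
\Amin(M)\geq(1-\eta)(1+\eta)^{-8}|B_L|.
\]
\end{thm}

Admissibility forces the least-area enclosure to touch $\S$. We use capillary surfaces between the two to show that they separate only slowly. The argument is modelled on Bray's isoperimetric comparison \cite{Bray}. For capillary surfaces in scalar curvature geometry, see \cite{CLi,Longa}.

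\begin{proof}
We choose $H_\eta$ in the course of the proof, independently of $M$ and of the radius $r$ of $g_o$. Constants $C_\eta$ depend only on $\eta$.

\emph{Step 1: a comparison function.} Let $v(s)=2\pi r^2(1-\cos(s/r))$ be the area of a disc of radius $s\leq\pi r$. The isoperimetric profile of $g_o$ is $I(V)=\sqrt{V(4\pi-V/r^2)}$, and $I(v(s))=v'(s)$. Put
\[
s_1=(1+\eta)^{-4}\min\{L,\pi r\},\qquad V_1=v(s_1).
\]
Since $v(s)/s^2$ is non-increasing, $V_1\geq(1+\eta)^{-8}|B_L|$. We assume that $\Amin(M)<(1-\eta)V_1$ and derive a contradiction.

On $(0,s_1]$ we have $v''/v'\geq-N/r$, where $N=|\cot(\pi(1+\eta)^{-4})|$. Put
\[
\beta=\sqrt3(1+\eta)^3,\qquad\psi(s)=\frac{4H_o}\eta\,e^{(\beta+N/r)s}.
\]
Define a convex $C^1$ function $\Psi$ by $\Psi(0)=0$ and $\Psi'(v(s))=\psi(s)$ for $s\leq s_1$, and extend it affinely beyond $V_1$. Since $(\log(\psi v'))'\geq\beta$, at $V=v(s)\in(0,V_1)$ we have $\Psi\leq\psi I/\beta$. Also $\Psi''I=\psi'\geq\beta\psi$. Therefore
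\begin{equation}\label{eq-Psi}
\Psi''I^2-3(1+\eta)^5\Psi\geq\sqrt3(1+\eta)^2\eta\,\psi I>4H_oI\quad\text{on }(0,V_1).
\end{equation}
Moreover,
\begin{equation}\label{eq-small}
0<\Psi'\leq\psi(s_1)\leq C_\eta H_o^{\eta/(1+\eta)}.
\end{equation}
As $V_1\leq\pi L^2$, we may assume that $\Psi'\leq\eta^2$ and $\Psi(V_1)\leq1$.

\emph{Step 2: a smooth enclosure.} Let $t$ be the Gaussian coordinate at $\S=\partial M$. Extend $\gamma$ smoothly to a short collar $\{-2\veps_0\leq t\leq0\}$, on which $R\geq-6(1+\eta)$ and the slices have mean curvature less than $2H_o$. For $0<\veps<\veps_0$, choose a smooth function $\xi$ with $0\leq\xi\leq3H_o$ which equals $3H_o$ for $t\leq-\veps/2$ and vanishes on $M$. Minimise
\[
|\partial\Omega|-\int_\Omega\xi
\]
among bounded sets containing $\{t\leq-\veps_0\}$. The slices of the collar and the large coordinate spheres are barriers. So there is a minimiser $\Omega$, and it contains $\{t<-\veps/2\}$. Its boundary $S$ is smooth, with mean curvature $\xi\geq0$. Comparison with sets containing the whole collar gives $|S|\leq\Amin(M)$.

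Let $W$ be the compact region between $\S':=\{t=-\veps\}$ and $S$. For a set $G\subset W$ of finite perimeter, let $X$ be its perimeter in the interior of $W$. Let $V$ and $\tau$ be the areas of its traces on $\S'$ and $S$. Comparing $\Omega$ with $\Omega\setminus G$ shows that
\[
Y:=X+V-\tau+\veps+\int_W\xi\ \geq\ \veps.
\]
Define
\[
J(X,Y)=X+\eta Y+\eta\frac{XY}{X+Y},\qquad\mathcal E(G)=J(X,Y)-\Psi(V).
\]

We claim that $\inf\mathcal E<0$ for a sequence of $\veps\to0$. By admissibility, $S$ cannot lie in the interior of $M$, so it meets $\{-\veps/2\leq t\leq0\}$. The sets $\Omega$ are almost minimisers of perimeter with uniform constants. Along a subsequence, their boundaries therefore converge in $C^1$ \cite[Chapters 21, 26 and 28]{Maggi}. The limit lies in $M$ and meets $\S$ at a point $x$, so it is tangent to $\S$ there.

Near $x$, then, $W=\{-\veps\leq t\leq U_\veps\}$, where $U_\veps\to U$ in $C^1$, $U(x)=0$ and $dU(x)=0$. Let $G$ be the part of this region over the disc $B_s(x)$. Letting first $\veps\to0$ and then $s\to0$, we find $X=o(s^2)$ and $V,\tau=\pi s^2+o(s^2)$. So $J=o(s^2)$, while $\Psi(V)\geq\psi(0)V$. This proves the claim. We fix such an $\veps$, so small that the metric of $\S'$ is as close to $g_o$ as is needed below.

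\emph{Step 3: a minimiser of $\mathcal E$.} For $X\geq0$ and $Y>0$ we have $J_Y\in[\eta,2\eta]$ and $\sigma:=J_X+J_Y\in[1,1+2\eta]$. Furthermore,
\begin{equation}\label{eq-hess}
D^2J(\dot X,\dot Y)=-2\eta\,\frac{(Y\dot X-X\dot Y)^2}{(X+Y)^3}.
\end{equation}
So $\mathcal E$ is a concave function of $(X,Y,V)$ and lies below each of its tangent affine functions. Up to an additive constant, such a tangent function is $\sigma\mathcal F$, where
\[
\mathcal F=X+\mu V-b\tau,\qquad \mu=\frac{J_Y-\Psi'}\sigma\in\Big[\frac\eta2,2\eta\Big],\qquad b=\frac{J_Y}\sigma\in(0,2\eta].
\]
The coefficients are evaluated at the point of tangency. Thus $\mathcal F$ is a classical capillary energy, and it is lower semicontinuous in $L^1$ \cite[Chapter 19]{Maggi}.

Take a minimising sequence for $\mathcal E$ which converges in $L^1$, and along which $(X,Y,V)$ converges. Using the tangent function at the limit of these triples, we see that the limit set $G$ minimises $\mathcal E$. It then also minimises the energy $\mathcal F$ with coefficients taken at $G$. From now on, all quantities refer to $G$.

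By the regularity theory for capillary minimisers in dimension three \cite{Taylor,DPM}, the interior boundary of $G$ is a smooth, compact, properly embedded minimal surface. It meets $\S'$ and $S$ at constant angles $\theta$, with $|\cos\theta|=\mu$ and $b$ respectively. Let $F_i$ be its components, and let $\ell_i$ be the length of $\partial F_i\cap\S'$.

Since $\mathcal E(G)<0$, we have
\begin{equation}\label{eq-neg}
0<X+\eta Y\leq J<\Psi(V)\leq\eta^2V.
\end{equation}
With $Y\geq V-|S|$, this gives $0<V<|S|/(1-\eta)<V_1$.

Move each $F_i$ out of $G$ with a constant normal speed $c_i\geq0$, by a flow tangent to $\partial W$. Then $\dot V\geq\sum c_i\ell_i$. The second variation formula, rewritten with the Gauss equation and Gauss--Bonnet (see \cite{CLi} or \cite[Section 3]{Longa}), reads
\[
\ddot{\mathcal F}=\sum_ic_i^2\Big(2\pi\chi(F_i)-\frac12\int_{F_i}(R+|A|^2)-\int_{\partial F_i}\frac{H_{\partial W}}{\sin\theta}\Big).
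\]
The outward mean curvature $H_{\partial W}$ is at least $0$ on $S$ and at least $-2H_o$ on $\S'$. Since $\ddot{\mathcal E}\geq0$, we obtain
\begin{equation}\label{eq-stab}
\Psi''\dot V^2-D^2J(\dot X,\dot Y)\leq\sigma\sum_ic_i^2\big(2\pi\chi(F_i)+3(1+\eta)|F_i|+3H_o\ell_i\big).
\end{equation}
Both terms on the left are non-negative.

\emph{Step 4: discs are negligible.} Let $\mathcal D$ be the set of indices $i$ for which $F_i$ is a disc with boundary on $\S'$, and put $Z=\sum_{i\in\mathcal D}\ell_i^2$. Take $c_i=\ell_i$ for $i\in\mathcal D$, and $c_i=0$ otherwise. Then $\dot\tau=0$ and $\dot V\geq Z$. From $\dot{\mathcal F}=0$ we get $\dot X=-\mu\dot V$ and $\dot Y=(1-\mu)\dot V$. Hence
\[
|Y\dot X-X\dot Y|=(\mu Y+(1-\mu)X)\dot V\geq\tfrac\eta2(X+Y)Z.
\]
By \eqref{eq-neg}, $X+Y\leq\Psi(V)/\eta$. So \eqref{eq-hess} and \eqref{eq-stab} give
\[
\frac{\eta^4Z^2}{2\Psi(V)}\leq\sigma Z\big(2\pi+4X+3H_o\sqrt Z\big).
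\]
As $X\leq\Psi(V)\leq1$, this implies first that $Z\leq C_\eta$, and then that
\[
Z\leq C_\eta\Psi(V)\leq C_\eta\psi(s_1)V.
\]

For $i\in\mathcal D$, the circle $\partial F_i$ bounds a disc in $\S'$ of area at most $\ell_i^2$. Take the symmetric difference of the trace of $G$ on $\S'$ with each of these discs in turn. The result is a region whose area differs from $V$ by at most $Z$, and whose boundary has length $\ell:=\sum_{i\notin\mathcal D}\ell_i$.

The ratio $V_1/(4\pi r^2)$ is bounded away from $1$ in terms of $\eta$, and $Z/V\to0$ uniformly as $H_o\to0$, by \eqref{eq-small}. So if $H_\eta$ and $\veps$ are small enough, the isoperimetric inequality gives
\begin{equation}\label{eq-iso}
\ell\geq I(V)/(1+\eta).
\end{equation}

\emph{Step 5: conclusion.} Take $c_i=1$ if $i\notin\mathcal D$ and $\ell_i>0$, and $c_i=0$ otherwise. The components that move have non-empty boundary and are not discs, so they have $\chi(F_i)\leq0$. Then \eqref{eq-stab} and $X<\Psi(V)$ give
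\[
\Psi''\ell^2\leq(1+2\eta)\big(3(1+\eta)\Psi+3H_o\ell\big).
\]
Multiplying by $I^2/\ell^2$ and using \eqref{eq-iso}, we find $\Psi''I^2\leq3(1+\eta)^5\Psi+4H_oI$ at $V$. This contradicts \eqref{eq-Psi}.
\end{proof}

\subsection{From area to mass}

\begin{lemma}\label{lem-mass}
Let $(M,\gamma)$ be asymptotically hyperbolic with $R(\gamma)\geq-6$. Suppose that its boundary $(\S,g_o)$ has $K(g_o)\geq0$ and constant mean curvature $H_o\in(0,\frac12]$. Then
\[
m(M,\gamma)\geq P\big(e^{-2H_o^2}\Amin(M)\big).
\]
\end{lemma}

\begin{proof}
We first bend the metric near $\S$, in the spirit of \cite[Lemma 2.3]{MS}. In Gaussian coordinates $\gamma=dt^2+g_t$, and $\vartheta\geq H_o/2$ for small $t$. On $0\leq t<t_0$, replace $dt^2$ by $dt^2/w$, where $w=1+e^{-1/(t_0-t)}$. Since $-\dot w=(w-1)(t_0-t)^{-2}$, formula \eqref{eq-R} shows that the scalar curvature strictly increases there if $t_0$ is small. The new boundary mean curvature is less than $2H_o$.

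Attach the collar $dt^2+\phi^2g_o$, $-2H_o\leq t\leq0$, with $\phi(0)=1$ and $2\phi'/\phi=2H_o+t$. By \eqref{eq-warp} it has $R>-6$. Its inner boundary is minimal, and $\phi^2\geq e^{-2H_o^2}$. Projecting the collar onto $\S$ shows that the least enclosing area decreases at most by the factor $e^{-2H_o^2}$.

At $t=0$ the mean curvature jumps strictly downwards, and $R>-6$ on both sides. The construction in \cite[Theorem 5]{BMN} smooths such a corner by a local, arbitrarily $C^0$-small change, with an arbitrarily small loss in the lower bound for $R$. So we keep $R\geq-6$. The bending is also arbitrarily $C^0$-small, and the end is unchanged. Theorem \ref{thm-penrose} now gives the claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main3}]
Part (ii) follows from Theorem \ref{thm-area} and Lemma \ref{lem-mass}. For the last assertion, note that $|B_L|\leq\pi L^2$ when $K(g_o)\geq0$, and that $|B_L|\to\pi L^2$ on round spheres as $r\to\infty$. The supremum is therefore
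\[
(1+o(1))P(\pi L^2)=(1+o(1))\frac{L^3}{16}=\frac{1+o(1)}{48\sqrt3}\log^3\frac1{H_o}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bartnik} R.~Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989), 2346--2348.

\bibitem{Bray} H.~L. Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

\bibitem{BMN} S.~Brendle, F.~C. Marques, and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{CCGP} A.~J. Cabrera Pacheco, C.~Cederbaum, P.~Gehring, and A.~Pe\~nuela Diaz, \emph{Constructing electrically charged Riemannian manifolds with minimal boundary, prescribed asymptotics, and controlled mass}, arXiv:2106.14703.

\bibitem{CCM} A.~J. Cabrera Pacheco, C.~Cederbaum, and S.~McCormick, \emph{Asymptotically hyperbolic extensions and an analogue of the Bartnik mass}, arXiv:1802.03331.

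\bibitem{Cao} X.~Cao, \emph{First eigenvalues of geometric operators under the Ricci flow}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4075--4078.

\bibitem{ChauHan} A.~Chau and L.~K. Han, \emph{Bartnik mass of surfaces under a spectral non-negativity condition}, arXiv:2606.21816.

\bibitem{CM} A.~Chau and A.~Martens, \emph{Exterior Schwarzschild initial data for degenerate apparent horizons}, Classical Quantum Gravity \textbf{39} (2022).

\bibitem{Chow} B.~Chow, \emph{The Ricci flow on the $2$-sphere}, J. Differential Geom. \textbf{33} (1991), 325--334.

\bibitem{ChH} P.~T. Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem{DPM} G.~De Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

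\bibitem{Hamilton} R.~S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. \textbf{71} (1988), 237--262.

\bibitem{CLi} C.~Li, \emph{A polyhedron comparison theorem for $3$-manifolds with positive scalar curvature}, Invent. Math. \textbf{219} (2020), 1--37.

\bibitem{JLi} J.-F. Li, \emph{Eigenvalues and energy functionals with monotonicity formulae under Ricci flow}, Math. Ann. \textbf{338} (2007), 927--946.

\bibitem{Longa} E.~Longa, \emph{Low index capillary minimal surfaces in Riemannian $3$-manifolds}, arXiv:2104.05148.

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{MWX} P.~Miao, Y.~Wang, and N.~Xie, \emph{On Hawking mass and Bartnik mass of CMC surfaces}, arXiv:1809.04056.

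\bibitem{OpenAI} OpenAI, \emph{The Penrose inequality for maximal asymptotically hyperbolic initial data}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{Taylor} J.~E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations \textbf{2} (1977), 323--357.

\end{thebibliography}

\end{document}
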